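\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\D}{\mathbb D_t^{(\alpha )}}
\newcommand{\Da}{\partial_t^{\alpha}}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\dv}{\operatorname{div}}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{teo}{Theorem}

\begin{document}
\title{Cauchy Problem for Quasilinear Fractional Diffusion-Wave Equations: Global Regularity and Blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the scalar equation $\D u=\dv \Phi'(\nabla u)+f$ in $\Rn$, where $\D$ is the Caputo-Dzhrbashyan derivative of order $\alpha\in(1,2)$ and $\Phi$ is a smooth uniformly convex function with a bounded Hessian. We prove that in every dimension $n\ge2$ the behavior of large solutions changes strictly inside the interval $(1,2)$. There are numbers $1<\alpha_0(n)\le\alpha_1(n)<2$, depending only on the dimension, with the following properties. If $\alpha<\alpha_0(n)$, the Cauchy problem has a global classical solution for every $\Phi$ and all smooth compactly supported data. If $\alpha>\alpha_1(n)$, then for some isotropic $\Phi$ and some smooth data the solution forms a conical singularity in finite time. Both numbers tend to 1 as $n\to\infty$.
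\end{abstract}

\section{Introduction}

A power-law memory combined with a nonlinear stress-strain relation leads to the Cauchy problem
\begin{gather}
\left(\D u\right)(t,x)-\mathcal Bu(t,x)=f(t,x),\quad t\in(0,T],\ x\in\Rn,\label{eq}\\
u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x).\label{ic}
\end{gather}
Here $1<\alpha<2$, and $\D u=\partial_tI^{2-\alpha}(u_t-u_1)$ is the Caputo-Dzhrbashyan derivative, $I^\mu$ being the Riemann-Liouville integral of order $\mu$ in time. The spatial operator is
$$
\mathcal Bu=\dv\Phi'(\nabla u)=\sum_{i,j=1}^n\Phi_{ij}(\nabla u)\,\partial_i\partial_ju,
$$
where $\Phi'$ and $\Phi''=(\Phi_{ij})$ are the gradient and the Hessian of a function $\Phi\in C^\infty(\Rn)$. We assume that for some constants $0<a_-\le a_+$,
\begin{equation}\label{ell}
a_-|\xi|^2\le\Phi''(p)\xi\cdot\xi\le a_+|\xi|^2,\quad p,\xi\in\Rn .
\end{equation}
For $n=1$ and $n=2$, this is a model of simple and of antiplane shear of a viscoelastic body; see \cite{E95}.

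At $\alpha=1$ the equation is parabolic, and smooth data produce global smooth solutions thanks to the De Giorgi-Nash theorem \cite{LSU}. At $\alpha=2$ it is hyperbolic, and shocks appear \cite{Lax}. The basic question about \eqref{eq} is which of these two scenarios takes place at the intermediate orders.

The linear theory points to the parabolic one. Building on the work of Pskhu \cite{Ps}, Kochubei \cite{K} constructed a fundamental solution and classical solutions for equations with H\"older continuous coefficients depending on $x$. An $L_p$-theory was developed by Kim, Kim and Lim \cite{KKL}, and then by Dong and Liu \cite{DL}, who allow coefficients with small mean oscillation in $(t,x)$. Estimates of this type give local solvability of quasilinear problems (see \cite{CLS}). To continue a solution, one needs an a priori modulus of continuity for $\nabla u$. For $0<\alpha<1$, Zacher proved a De Giorgi-Nash theorem and applied it to quasilinear subdiffusion \cite{Z1,Z2}. His method rests on a convexity inequality for the fractional derivative, and this inequality is reversed when $\alpha>1$.

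The known global results for $1<\alpha<2$ concern mostly one spatial variable. They include smooth solutions for small data \cite{Lo}, weak solutions for large data under a condition on the shape of $\Phi''$ \cite{G94}, and smooth solutions for large data if $\alpha<4/3$ (Engler \cite{E96}; see also Gripenberg \cite{G93}). In several variables, Engler \cite{E95} found, for $\alpha\le3/2$, global solutions with integrable $\mathcal Bu$. As far as we know, for $n\ge2$ global regularity in the class \eqref{ell} has not been proved for any $\alpha>1$, nor disproved for any $\alpha<2$.

We show that both scenarios occur in each dimension $n\ge2$. By Theorem 1 (Section 4), the problem is globally solvable in the classical sense if $1<\alpha<\alpha_0(n)$. The number $\alpha_0(n)$ depends neither on the data nor on $\Phi$. In particular it does not depend on the ratio $a_+/a_-$, as it would in a perturbation of the parabolic H\"older estimate. By Theorem 2 (Section 5), solutions can break down if $\alpha_1(n)<\alpha<2$, where $\alpha_1(n)<2$ already for $n=2$, and $\alpha_1(n)\to1$ as $n\to\infty$. Thus every order $\alpha\in(1,2)$ admits singularities in large dimensions, and there $a_+/a_-$ can even be taken arbitrarily close to 1.

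By {\it smooth data} we mean $u_0,u_1\in C_0^\infty(\Rn)$ and a function $f\in C^\infty([0,T]\times\Rn)$ vanishing for large $|x|$. Throughout the paper,
$$
\Pi_T=[0,T]\times\Rn,\qquad q=10n .
$$
We call $u$ a {\it regular solution} on $[0,T]$ if
\begin{description}
\item[(i)] $u$ and all its spatial derivatives are bounded and uniformly continuous on $\Pi_T$, and belong to $L_q(\Pi_T)$;
\item[(ii)] $u=u_0+tu_1+I^\alpha(\mathcal Bu+f)$.
\end{description}
Then $u_t=u_1+I^{\alpha-1}(\mathcal Bu+f)$ and $\D u$ are continuous, and \eqref{eq}--\eqref{ic} hold pointwise. Hence $u$ is a classical solution in the sense of \cite{K}.

The paper is organized as follows. Section 2 contains the facts we need from the linear theory. Section 3 is devoted to a priori estimates. Its main step is an inequality comparing the solution at three moments of time, which gives time regularity in $L_q$ for every convex $\Phi$. Global solvability is proved in Section 4. In Section 5, which does not use Sections 3 and 4, we construct self-similar singular solutions. The sources of the ideas we borrow are indicated where they are used.

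\section{Linear Equations}

{\bf 2.1. Fractional derivatives.} It is convenient to take $-\infty$ as the initial point. We write $(S_hg)(t)=g(t-h)$ and
\begin{equation}\label{frac}
I^\mu g=\frac1{\Gamma(\mu)}\int_0^\infty s^{\mu-1}S_sg\,ds,\qquad \Da g=I^{2-\alpha}g'' .
\end{equation}
For smooth functions vanishing for $t\le0$, these operators coincide with $I^\mu$ and $\D$ of the Introduction, and $I^\alpha\Da g=g$. Put $\beta=\alpha-1$. For smooth $g$ vanishing near $-\infty$, integration by parts gives
\begin{gather}
\Da g=c_\alpha\int_0^\infty\frac{S_sg-g+sg'}{s^{1+\alpha}}\,ds,\qquad c_\alpha=\frac{\alpha\beta}{\Gamma(2-\alpha)},\label{mar}\\
\Da g=\partial_t\partial_t^\beta g,\qquad \partial_t^\beta g=\frac{\beta}{\Gamma(1-\beta)}\int_0^\infty\frac{g-S_sg}{s^{1+\beta}}\,ds.\label{mar2}
\end{gather}
If $U$ is a vector function of the same kind and $H$ is a polynomial with $H(0)=0$, then \eqref{mar} implies
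\begin{equation}\label{chain}
H'(U)\cdot\Da U=\Da H(U)-c_\alpha\int_0^\infty\frac{H(S_sU)-H(U)-H'(U)\cdot(S_sU-U)}{s^{1+\alpha}}\,ds.
\end{equation}
This is the counterpart of the identity used in \cite{Z1} for $\alpha<1$. For convex $H$ the last term now has the unfavorable sign, but it contains the factor $\beta$.

For $\eta\in C_0^\infty(-\infty,0)$ we have $\int\eta\,\Da g\,dt=\int\eta^*g\,dt$, where
$$
\eta^*(t)=\frac1{\Gamma(2-\alpha)}\int_0^\infty s^{1-\alpha}\eta''(t+s)\,ds .
$$
The function $\eta^*$ vanishes for $t\ge0$, and
\begin{equation}\label{adj}
|\eta^*(t)|\le C(1+|t|)^{-1-\alpha},\qquad\int\eta^*\,dt=0 .
\end{equation}

\medskip
{\bf 2.2. Continuous coefficients.} Let $X$ be the space of functions $u=I^\alpha g$, $g\in L_q(\Pi_T)$, such that $u,\nabla u,\nabla^2u\in L_q(\Pi_T)$. All functions are extended by zero to $t<0$. We write $g=\Da u$, and define $\|u\|_X$ as the sum of the $L_q$-norms of these four functions. Convolving with a mollifier supported in $\{t>0\}$ and cutting off in $x$, we see that the restrictions of functions from
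$$
\mathcal D=C_0^\infty((0,\infty)\times\Rn)
$$
are dense in $X$. Therefore $X$ is the space $\mathbb H^{\alpha,2}_{q,0}$ of \cite{DL}. We use the following special case of the whole-space theorems of that paper (Theorems 2.6 and 2.9 of its arXiv version).

\begin{prop}[Dong and Liu]
Let $1<\alpha<2$, and let $A=(a_{ij})$ be a bounded, uniformly elliptic, uniformly continuous matrix function on $\Pi_T$.

{\rm(a)} For every $f\in L_q(\Pi_T)$, the equation $\Da u-\sum a_{ij}\partial_i\partial_ju=f$ has a unique solution $u\in X$, and $\|u\|_X\le C\|f\|_{L_q}$. The constant depends on $A$ only through its bounds and its modulus of continuity.

{\rm(b)} If $u\in X$ and $\Da u=\dv(A\nabla u)$ in the sense of distributions, then $u=0$.
\end{prop}

The difference of two solutions $u,v$ of \eqref{eq}--\eqref{ic} satisfies the equation in (b) with
$$
A=\int_0^1\Phi''(s\nabla u+(1-s)\nabla v)\,ds .
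$$
Hence, {\it for every $\alpha\in(1,2)$, there is at most one regular solution}. The same argument gives uniqueness among solutions in $X$ with a bounded uniformly continuous gradient.

\section{A Priori Estimates}

{\bf 3.1. A three-point inequality.} For $\alpha=1$, two facts are known to hold for all convex $\Phi$. The flow is a contraction in every $L_p$ (see \cite{BC}), and it is smoothing in time in $L_2$, because $\Phi'$ is cyclically monotone (see \cite{Br}). The contraction property alone leaves no room for the error term in \eqref{chain}. The next proposition brings cyclic monotonicity into $L_q$.

For $z\in\mathbb R^3$, denote
$$
N(z)=\Big(\sum_{i<j}(z_i-z_j)^2\Big)^{1/2},\qquad Y(z)=(z_1-z_2)^{q-1}(-1,0,1).
$$

\begin{prop}
There is a homogeneous polynomial $H$ of degree $q$ in the differences $z_i-z_j$, depending only on $q$, such that $H(z)\ge(z_1-z_2)^q$ and the vector fields $Z^\pm=H'\pm Y$ have the following property. For every convex $\Phi\in C^2(\Rn)$ and every $U\in C_0^\infty(\Rn;\mathbb R^3)$,
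\begin{equation}\label{three}
\sum_{i=1}^3\int_{\Rn}Z_i^\pm(U)\,\mathcal BU_i\,dx\le0 .
\end{equation}
\end{prop}

{\it Proof}. Recall that $q\ge10$ is even, and set
$$
H_1=\sum_{i<j}(z_i-z_j)^q,\qquad H_2=N^{q-6}\prod_{i<j}(z_i-z_j)^2 .
$$
The set $\{N=1\}$ is compact modulo shifts along $(1,1,1)$. Let $\{i,j,k\}=\{1,2,3\}$. The derivative $\partial_i\partial_jH_1=-q(q-1)(z_i-z_j)^{q-2}$ is nonpositive and vanishes only where $z_i=z_j$. At such points of $\{N=1\}$ we have $\partial_i\partial_jH_2=-2(z_i-z_k)^4<0$. By compactness, $\partial_i\partial_j(C_1H_1+H_2)<0$ on $\{N=1\}$ if $C_1\ge1$ is large. A large multiple $H$ of $C_1H_1+H_2$ then satisfies $H\ge(z_1-z_2)^q$ and
$$
\partial_i\partial_jH\le-(q-1)N^{q-2},\quad i\ne j .
$$

Put $k_{ij}=\partial_jZ_i^\pm$. Since $|\partial_jY_i|\le(q-1)N^{q-2}$, we have $k_{ij}\le0$ for $i\ne j$. The field $Z^\pm$ depends only on the differences, and its components add up to zero. Thus all row sums and all column sums of $(k_{ij})$ vanish. By convexity, for any $p_1,p_2,p_3\in\Rn$,
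$$
\sum_{i,j}k_{ij}\Phi'(p_i)\cdot p_j=\sum_{i\ne j}k_{ij}\Phi'(p_i)\cdot(p_j-p_i)\ge\sum_{i,j}k_{ij}\big(\Phi(p_j)-\Phi(p_i)\big)=0 .
$$
It remains to integrate by parts in \eqref{three} and take $p_i=\nabla U_i$. $\qquad\blacksquare$

\medskip
{\bf 3.2. Increments in time.} The next estimate uses only the convexity of $\Phi$.

\begin{prop}
There is $\alpha_0=\alpha_0(n)\in(1,5/4]$ with the following property. Let $1<\alpha<\alpha_0$, $u\in\mathcal D$, and $f=\Da u-\mathcal Bu$. Then
\begin{equation}\label{time}
\|u(t)-u(s)\|_{L_q(\Rn)}\le C|t-s|^{3/4}\|f\|_{L_q(\Pi_T)},\quad s,t\le T,
\end{equation}
where $C$ depends only on $n$ and $T$.
\end{prop}

{\it Proof}. Let $0<\beta\le1/4$ and $\theta=7/8$. In this proof the constants $C$ depend only on $q$, and $\|\cdot\|$ is the $L_q$-norm for the measure
$$
d\mu=\frac{(T-t)^{\alpha-1}}{\Gamma(\alpha)}\,dt\,dx,\quad t<T,\ x\in\Rn .
$$
The weight decreases in $t$, so that $\|S_sg\|\le\|g\|$ for $s\ge0$. Set
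$$
M=\sup_{h>0}h^{-\theta}\|u-S_hu\|<\infty .
$$
If $h\ge T$, then $S_hu=0$ for $t<T$. Therefore the supremum may be taken over $0<h\le T$. Fix such an $h$ and denote
$$
m=Mh^\theta,\qquad w=u-S_hu,\qquad g=\tfrac12(w-S_hw)=w-\tfrac12(u-S_{2h}u).
$$

For $0<b<2h$, let $U_b=(u,S_hu,S_bu)$ and $F_b=(f,S_hf,S_bf)$. Since $\mathcal B$ commutes with time shifts, \eqref{three} gives
$$
\int_{\Rn}Z^\pm(U_b)\cdot(\Da U_b-F_b)\,dx\le0 .
$$
Choose the upper sign for $b<h$ and the lower one for $b>h$, and average over $b\in(0,2h)$. The contribution of the first component of $Y$ cancels. By \eqref{mar2}, the third component contributes $w^{q-1}$ multiplied by
$$
\frac1{2h}\Big(\int_0^h-\int_h^{2h}\Big)S_b\Da u\,db=\frac1{2h}(1-S_h)^2\partial_t^\beta u=\frac1h\,\partial_t^\beta g .
$$
To the term with $H'$ we apply \eqref{chain}. Let $R_b$ be the integral in \eqref{chain} for $U=U_b$, and let
$$
y(t)=\frac1{2h}\int_0^{2h}\!\!\int_{\Rn}H(U_b)\,dx\,db\ge\|w(t)\|_{L_q(\Rn)}^q .
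$$
Applying $I^\alpha$ and setting $t=T$, we obtain
\begin{equation}\label{basic}
y(T)+\frac1h\int w^{q-1}\partial_t^\beta g\,d\mu\le\sup_b\int\big(c_\alpha|R_b|+CN(U_b)^{q-1}|F_b|\big)\,d\mu .
\end{equation}

Consider the right-hand side. By the definition of $M$,
$$
\|N(S_sU_b)\|\le\|N(U_b)\|\le Cm,\qquad\|N(S_sU_b-U_b)\|\le CM\min(s,h)^\theta .
$$
Since $H$ is a homogeneous polynomial in the differences,
$$
|H(\tilde z)-H(z)-H'(z)\cdot(\tilde z-z)|\le C\big(N(z)+N(\tilde z)\big)^{q-2}N(\tilde z-z)^2 .
$$
We have $2\theta-\alpha\ge1/2$, and H\"older's inequality yields
$$
\int|R_b|\,d\mu\le Cm^{q-2}M^2\int_0^\infty\frac{\min(s,h)^{2\theta}}{s^{1+\alpha}}\,ds\le Cm^qh^{-\alpha}.
$$
As $c_\alpha\le C\beta$, the right-hand side of \eqref{basic} is at most $C\beta m^qh^{-\alpha}+Cm^{q-1}\|f\|$.

Turning to the left-hand side, we split the integral in \eqref{mar2}:
$$
\Gamma(1-\beta)\partial_t^\beta g=h^{-\beta}g+\beta\int_0^h\frac{g-S_sg}{s^{1+\beta}}\,ds-\beta\int_h^\infty\frac{S_sg}{s^{1+\beta}}\,ds .
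$$
The first integral has norm at most $Cmh^{-\beta}$, because $\|g-S_sg\|\le2Ms^\theta$. The second one equals
$$
\frac12\int_h^{2h}s^{-1-\beta}S_sw\,ds-\frac12\int_{2h}^\infty\big[(s-h)^{-1-\beta}-s^{-1-\beta}\big]S_sw\,ds,
$$
so its norm is at most $m\int_h^{2h}s^{-1-\beta}ds\le mh^{-\beta}$. Since $\Gamma(1-\beta)=1+O(\beta)$ and $\|g\|\le m$, it follows that
$$
\|h^\beta\partial_t^\beta g-g\|\le C\beta m .
$$
The second expression for $g$ gives
$$
\int w^{q-1}g\,d\mu\ge\|w\|^q-\tfrac12m^{q-1}M(2h)^\theta=\|w\|^q-2^{\theta-1}m^q .
$$

Multiplying \eqref{basic} by $h^\alpha$ and inserting these estimates, we arrive at
\begin{equation}\label{closed}
h^\alpha y(T)+\|w\|^q\le\big(2^{-1/8}+C_*\beta\big)m^q+Ch^\alpha m^{q-1}\|f\|,
\end{equation}
where $C_*$ depends only on $q$. Choose $\alpha_0\in(1,5/4]$ so that $2^{-1/8}+C_*(\alpha_0-1)<1$. Drop the first term in \eqref{closed}, divide by $h^{q\theta}$, and take the supremum over $h\le T$. The result is $M\le CT^{\alpha-\theta}\|f\|$. Returning to \eqref{closed}, we find that
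$$
\|u(T)-u(T-h)\|_{L_q(\Rn)}\le CT^{\alpha-\theta+\beta/q}\,h^{\theta-\alpha/q}\|f\|_{L_q(\Pi_T)},\quad0<h\le T .
$$
Here $\theta-\alpha/q\ge3/4$, and $T$ may be replaced by any $t\in(0,T]$. Since $u=0$ for $t\le0$, this proves \eqref{time}. $\qquad\blacksquare$

\medskip
{\bf 3.3. Estimate of the gradient.} The scaling which preserves the equation and the size of $\nabla u$ corresponds to the time exponent $\alpha/2$. The estimate \eqref{time} is better than that, so at small scales the solution is nearly stationary and can be compared with a solution of the elliptic equation. The idea of estimating time increments first and then using elliptic theory was applied to parabolic systems by Ne\v cas and \v Sver\'ak \cite{NS}. The iteration below is of Campanato type.

We denote by $C^\gamma(\Pi_T)$ the space of bounded functions which are uniformly H\"older continuous in $(t,x)$ with the exponent $\gamma$.

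\begin{prop}
Let $1<\alpha<\alpha_0(n)$. There are $\gamma\in(0,1)$ and $C$, depending only on $n,\alpha,a_\pm,T$, such that for all $u\in X$,
\begin{gather}
\|\nabla u\|_{C^\gamma(\Pi_T)}\le C\|\Da u-\mathcal Bu\|_{L_q(\Pi_T)},\label{grad}\\
\|\nabla u\|_{C^\gamma(\Pi_T)}\le C\|u\|_X.\label{emb}
\end{gather}
\end{prop}

{\it Proof}. It suffices to prove \eqref{grad} for $u\in\mathcal D$. Indeed, the case $\Phi(p)=a_-|p|^2/2$ then gives \eqref{emb}. Consequently $\mathcal B:X\to L_q$ is continuous, and \eqref{grad} extends to $X$ by density.

Let $f=\Da u-\mathcal Bu$ and $F=\|f\|_{L_q(\Pi_T)}$. Fix $(t_0,x_0)\in\Pi_T$. For $0<r\le r_0=T^{\alpha/2}$ and $t\le0$, put
$$
u_r(t,x)=r^{-1}u(t_0+r^{2/\alpha}t,x_0+rx),\qquad f_r(t,x)=rf(t_0+r^{2/\alpha}t,x_0+rx).
$$
Then $\Da u_r-\mathcal Bu_r=f_r$. Both $\frac3{2\alpha}-1-\frac nq$ and $1-\frac{n+2/\alpha}q$ are at least $\frac1{10}$. Therefore, by \eqref{time}, with $\varepsilon=Fr^{1/10}$,
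\begin{equation}\label{small}
\|u_r(t)-u_r(s)\|_{L_2(B_2)}\le C\varepsilon|t-s|^{3/4},\qquad\|f_r\|_{L_q((-\infty,0)\times\Rn)}\le C\varepsilon .
\end{equation}
Here $B_\rho$ is the ball of radius $\rho$ centered at the origin.

First we show that $\nabla u_r$ hardly depends on time. For $0<h\le2$, the function $w=u_r-S_hu_r$ satisfies
$$
\Da w-\dv(A\nabla w)=f_r-S_hf_r,
$$
where $A$ is symmetric and has eigenvalues in $[a_-,a_+]$. By \eqref{small}, for all $t\le0$,
$$
\|w(t)\|_{L_2(B_2)}\le C\varepsilon,\qquad\|w(t)-w(t-s)\|_{L_2(B_2)}\le C\varepsilon\min(s,1)^{3/4}.
$$
Multiply the equation by $\eta(t)\zeta(x)^2w$, where $0\le\eta\in C_0^\infty(-\infty,0)$, $\zeta\in C_0^\infty(B_2)$, and $\zeta=1$ on $B_1$. Using \eqref{chain} for the function $w^2/2$, we get
\begin{multline*}
\frac{a_-}2\iint\eta\zeta^2|\nabla w|^2\,dx\,dt\le\iint\Big[C\eta|\nabla\zeta|^2w^2+\frac12|\eta^*|\zeta^2w^2+\eta\zeta^2w(f_r-S_hf_r)\\
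+\frac{c_\alpha}2\eta\zeta^2\int_0^\infty\frac{(w-S_sw)^2}{s^{1+\alpha}}\,ds\Big]dx\,dt\le C_\eta\varepsilon^2 .
\end{multline*}
The last step uses \eqref{adj} and $\alpha<3/2$. Let $J=(-2,-\tau)$, $0<\tau\le1$. Taking $\eta=1$ on $J$ and integrating in $h$, we obtain
\begin{equation}\label{osc}
\int_J\!\int_J\|\nabla u_r(t)-\nabla u_r(s)\|_{L_2(B_1)}^2\,ds\,dt\le C_\tau\varepsilon^2 .
\end{equation}

Now fix $0\le\eta\in C_0^\infty(-2,-1)$ with $\int\eta\,dt=1$, and set $\bar u=\int\eta u_r\,dt$. By \eqref{osc}, $\|\nabla u_r-\nabla\bar u\|_{L_2(J\times B_1)}\le C_\tau\varepsilon$. Averaging the equation and using \eqref{adj}, we find that $\mathcal B\bar u=g+\dv G$, where
$$
g=\int\eta^*(t)\big(u_r(t)-u_r(0)\big)dt-\int\eta f_r\,dt,\qquad G=\int\eta\big(\Phi'(\nabla\bar u)-\Phi'(\nabla u_r)\big)dt .
$$
By \eqref{adj}, \eqref{small} and \eqref{osc}, the norms of $g$ and $G$ in $L_2(B_1)$ are at most $C\varepsilon$. Let $v$ minimize $\int_{B_1}\Phi(\nabla v)\,dx$ on $\bar u+H_0^1(B_1)$, so that $\mathcal Bv=0$. Testing the difference of the two equations with $\bar u-v$ gives $\|\nabla\bar u-\nabla v\|_{L_2(B_1)}\le C\varepsilon$. Thus
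\begin{equation}\label{comp}
\|\nabla u_r-\nabla v\|_{L_2(J\times B_1)}\le C_\tau\varepsilon .
\end{equation}
The derivatives of $v$ belong to $H^1_{\rm loc}(B_1)$ and solve $\dv(\Phi''(\nabla v)\nabla\partial_iv)=0$. By De Giorgi's theorem (\cite{GT}, Theorem 8.24), there is $\gamma_0=\gamma_0(n,a_\pm)>0$ such that
\begin{equation}\label{dg}
\|\nabla v-p\|_{C^{\gamma_0}(B_{1/2})}\le C\|\nabla v-p\|_{L_2(B_1)}\quad\text{for every }p\in\Rn .
\end{equation}

Consider the cylinders
$$
P_r=(t_0-2r^{2/\alpha},t_0-r^{2/\alpha})\times(x_0+B_r).
$$
Let $p_r$ be the mean value of $\nabla u$ over $P_r$, and let $e(r)^2$ be the mean value of $|\nabla u-p_r|^2$. For $0<\rho\le1/2$ and $\tau=\rho^{2/\alpha}$, our change of variables maps $P_r$ onto $(-2,-1)\times B_1$, and $P_{\rho r}$ into $J\times B_\rho$. Hence \eqref{comp} and \eqref{dg} with $p=p_r$ imply
$$
e(\rho r)\le C_0\rho^{\gamma_0}e(r)+C_\rho Fr^{1/10},\qquad|p_{\rho r}-p_r|\le C_0e(r)+C_\rho Fr^{1/10},
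$$
where $C_0$ does not depend on $\rho$. Fix $0<\gamma_1<\min(\gamma_0,1/10)$, and then $\rho$ with $C_0\rho^{\gamma_0}\le\rho^{\gamma_1}/2$. Put $r_k=\rho^kr_0$. We have $u=0$ on $P_{r_0}$, and $p_{r_k}\to\nabla u(t_0,x_0)$. Induction and summation give
$$
e(r_k)+|p_{r_k}-\nabla u(t_0,x_0)|\le CFr_k^{\gamma_1},\quad k\ge0 .
$$
For $k=0$ this says that $|\nabla u|\le CF$. If two points differ by at most $r_k/2$ in $x$ and by at most $r_k^{2/\alpha}/2$ in $t$, their cylinders $P_{r_k}$ share a fixed proportion of their volume. The values of $\nabla u$ at these points then differ by at most $CFr_k^{\gamma_1}$. This proves \eqref{grad} with $\gamma=\gamma_1/2$. $\qquad\blacksquare$

\section{Global Solvability}

{\bf 4.1. Zero initial functions.} We begin with right-hand sides which need not be continuous in time. This will allow us to include the initial functions afterwards.

\begin{prop}
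Let $1<\alpha<\alpha_0(n)$. For every $f\in L_q(\Pi_T)$, the equation $\Da u-\mathcal Bu=f$ has a unique solution $u\in X$. If all the spatial derivatives of $f$ belong to $L_q(\Pi_T)$, then all the spatial derivatives of $u$ belong to $X$.
\end{prop}

{\it Proof}. Uniqueness follows from \eqref{emb} and Section 2.2. For $w\in C^\gamma(\Pi_T;\Rn)$, let $u\in X$ be the solution of
$$
\Da u-\sum\Phi_{ij}(w)\partial_i\partial_ju=f
$$
given by Proposition 1, and put $\mathcal Tw=\nabla u$. By \eqref{emb}, $\mathcal T$ maps $C^\gamma$ into itself.

Let $w_k$ be bounded in $C^\gamma$ and converge pointwise to $w$, and let $u^{(k)}$ be the corresponding solutions. The matrices $\Phi''(w_k)$ have a common modulus of continuity. By Proposition 1 and dominated convergence,
$$
\|u^{(k)}-u\|_X\le C\big\|\,|\Phi''(w_k)-\Phi''(w)|\,|\nabla^2u|\,\big\|_{L_q}\to0 .
$$
Every bounded sequence in $C^\gamma$ has a pointwise convergent subsequence. Therefore $\mathcal T$ is continuous and compact. If $w=\lambda\mathcal Tw$ with $0\le\lambda\le1$, then $\lambda u$ has gradient $w$ and solves the nonlinear equation with the right-hand side $\lambda f$. By \eqref{grad}, $\|w\|_{C^\gamma}\le C\|f\|_{L_q}$. The Leray-Schauder theorem (\cite{GT}, Theorem 11.3) provides a fixed point of $\mathcal T$, that is, a solution.

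Suppose now that all the spatial derivatives of $f$ are in $L_q$. Put $a_{ij}=\Phi_{ij}(\nabla u)$, and let the superscript $h$ denote the difference quotient with step $h$ in a coordinate direction $e$. Then
$$
\Da u^h-\sum a_{ij}\partial_i\partial_ju^h=f^h+\sum a_{ij}^h\,(\partial_i\partial_ju)(t,x+he).
$$
Since $\nabla u$ is bounded, $|a_{ij}^h|\le C|\nabla u^h|$. Hence $\|u^h\|_X\le C(1+\sup|\nabla u^h|)$ uniformly in $h$. By \eqref{emb}, for every $\varepsilon>0$,
$$
\sup|\nabla u^h|\le\varepsilon\|\nabla u^h\|_{C^\gamma}+C_\varepsilon\|\nabla u^h\|_{L_q}\le C\varepsilon\|u^h\|_X+C_\varepsilon\|\nabla^2u\|_{L_q}.
$$
Thus the $u^h$ are bounded in the reflexive space $X$, and $\nabla u\in X$.

Assume that $\nabla^ju\in X$ for all $j\le k$, where $k\ge1$. Then the derivatives of $u$ of orders $1,\dots,k+1$ are bounded, and those of orders up to $k+2$ lie in $L_q$. Differentiating the equation $k$ times, we get $(\Da-\sum a_{ij}\partial_i\partial_j)\nabla^ku=g_k$. Here $g_k-\nabla^kf$ is a sum of products of derivatives of $u$ of orders $2,\dots,k+1$, with coefficients depending smoothly on $\nabla u$. Therefore $\nabla g_k\in L_q$. Since $\nabla a_{ij}$ is bounded, difference quotients and Proposition 1 give $\nabla^{k+1}u\in X$. $\qquad\blacksquare$

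\medskip
{\bf 4.2. General data.} We can now prove the first main result.

\begin{teo}
For every $n\ge1$ there is $\alpha_0(n)>1$, depending only on $n$, with the following property. If $1<\alpha<\alpha_0(n)$, then for every $\Phi$ satisfying \eqref{ell}, every $T>0$, and all smooth data, the problem \eqref{eq}--\eqref{ic} has a unique regular solution on $[0,T]$.
\end{teo}

{\it Proof}. We move the initial moment to $t=-1$. Let $\chi\in C^\infty(\mathbb R)$ vanish for $t\le-1/2$ and equal 1 for $t\ge0$. Put $u^\circ=\chi(t)(u_0+tu_1)$ and
$$
\tilde f=\begin{cases}\Da u^\circ-\mathcal Bu^\circ,&-1<t<0;\\ \Da u^\circ+f,&0<t<T.\end{cases}
$$
Let $u$ be the solution on $[-1,T]$ given by Proposition 5 for the right-hand side $\tilde f$. By uniqueness on $[-1,0]$, we have $u=u^\circ$ there. Hence $\Da(u-u^\circ)$ vanishes for $t<0$ and equals $\mathcal Bu+f$ for $t>0$. This gives (ii). Property (i) follows from Proposition 5, \eqref{emb} and (ii). Uniqueness was proved in Section 2.2. $\qquad\blacksquare$

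\section{Formation of Singularities}

{\bf 5.1. The blow-up theorem.} The restriction on $\alpha$ in Theorem 1 cannot be removed if $n\ge2$, and it cannot be made independent of $n$.

\begin{teo}
There are numbers $\alpha_1(n)\in[1,2)$, $n\ge2$, tending to 1 as $n\to\infty$, with the following property. Let $\alpha_1(n)<\alpha<2$ and $T>0$. Then there exist a radial function $\Phi\in C^\infty(\Rn)$ satisfying \eqref{ell}, and smooth data with $u_0=u_1=0$, for which the problem \eqref{eq}--\eqref{ic} has no regular solution on $[0,T]$.

More precisely, it has a compactly supported solution $u$ which is continuous on $\Pi_T$, infinitely differentiable on $\Pi_T\setminus\{(T,0)\}$, and has a bounded gradient. For $t$ close to $T$ and $x$ close to 0,
\begin{equation}\label{cone}
\partial_i\partial_ju(t,0)=c_1(T-t)^{-\alpha/2}\delta_{ij},\qquad u(T,x)=c_2|x|,\qquad c_1,c_2>0 .
\end{equation}
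For a fixed $\alpha\in(1,2)$, the functions $\Phi$ can be chosen so that $a_+/a_-\to1$ as $n\to\infty$.
\end{teo}

The proof occupies Sections 5.2--5.6. We construct the solution first and then read off $\Phi$. This strategy is familiar from counterexamples for elliptic and parabolic systems; see \cite{Mo} and references therein. Here the gradient may take the same value at different points of the profile. The stress-strain law will therefore be free only for small strains. For larger strains it will be affine, and the corresponding linear equation must be solved exactly.

\medskip
{\bf 5.2. Self-similar functions.} Let the singularity occur at $t=0$. Put $y=|x|^2/2$ and $\Lambda=\{t\le0,\ y\ge0\}\setminus\{(0,0)\}$. Denote by $\mathcal S_d$ the space of functions $V\in C^\infty(\Lambda)$ such that
$$
V(\lambda t,\lambda^\alpha y)=\lambda^{\alpha d}V(t,y),\quad\lambda>0,
$$
with the topology of locally uniform convergence of all derivatives. By homogeneity,
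\begin{equation}\label{hom}
|\partial_t^j\partial_y^kV|\le C_{jk}\big(|t|+y^{1/\alpha}\big)^{\alpha(d-k)-j}.
\end{equation}
It follows that \eqref{frac} defines continuous operators $\Da:\mathcal S_{1/2}\to\mathcal S_{-1/2}$ and $I^\alpha:\mathcal S_{-3/2}\to\mathcal S_{-1/2}$. If $g\in\mathcal S_{-1/2}$ vanishes at $y=0$, then $g/y\in\mathcal S_{-3/2}$, so that
\begin{equation}\label{inv}
I^\alpha g\in\mathcal S_{1/2},\qquad\Da I^\alpha g=I^2g_{tt}=g .
\end{equation}

For $V\in\mathcal S_{1/2}$, set
$$
u=nV+2yV_y,\qquad\mathcal MV=u_y=nV_y+2(yV_y)_y .
$$
Since $\dv(xg)=ng+2yg_y$ for any function $g(t,y)$, we have
\begin{equation}\label{flux}
\nabla u=v\,\frac x{|x|},\quad\Da u=\dv\Big(E\,\frac x{|x|}\Big),\quad\text{where }v=|x|\mathcal MV,\quad E=|x|\Da V .
\end{equation}
The strain $v$ and the flux $E$ depend only on $\xi=|x||t|^{-\alpha/2}\in[0,\infty]$. They are continuous on $[0,\infty]$ and extend to smooth odd functions on $\mathbb R$; for example, $v(\xi)=\xi(\mathcal MV)(-1,\xi^2/2)$. Convergence of $g$ in $\mathcal S_{-1/2}$ implies convergence of $|x|g$, as a function of $\xi$, uniformly on $[0,\infty]$ and in $C^1$ on bounded intervals.

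\begin{prop}
Let $V\in\mathcal S_{1/2}$. Suppose that for some $0<\xi_1<\xi_2<\infty$ and $\varkappa>0$,
\begin{description}
\item[(A)] $v'>0$ on $[0,\xi_2]$, and $v>v(\xi_1)$ on $[\xi_2,\infty]$;
\item[(B)] $E-\varkappa v$ is constant on $[\xi_1,\infty]$;
\item[(C)] $E'>0$ on $[0,\xi_1]$.
\end{description}
Then $\Da u=\mathcal Bu$ for $t\le0$, $(t,x)\ne(0,0)$, with a radial $\Phi\in C^\infty(\Rn)$. It satisfies \eqref{ell}, where $a_-$ and $a_+$ are the minimum and the maximum of $E'/v'$ on $[0,\xi_1]$.
\end{prop}

{\it Proof}. Let $c$ be the constant in (B). Define an odd function $\sigma$ by
$$
\sigma(s)=E(v^{-1}(s))\ \text{ for }|s|\le v(\xi_2),\qquad\sigma(s)=\varkappa s+c\ \text{ for }s\ge v(\xi_1),
$$
where $v$ is inverted on $[-\xi_2,\xi_2]$. By (B), the two formulas agree on $[v(\xi_1),v(\xi_2)]$, so $\sigma$ is smooth. Moreover $a_-\le\sigma'\le a_+$, and $a_->0$ by (C). By (A) and (B), $E=\sigma(v)$ on the whole of $[0,\infty]$. The function $\Phi(p)=\int_0^{|p|}\sigma(s)\,ds$ is smooth because $\sigma$ is smooth and odd. The eigenvalues of $\Phi''(p)$ are $\sigma'(|p|)$ and $\sigma(|p|)/|p|$, and they lie in $[a_-,a_+]$. The equation follows from \eqref{flux}. $\qquad\blacksquare$

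\medskip
{\bf 5.3. The correction term.} The next proposition will give condition (B). Its point is that the correction stays bounded when the coefficient of the second spatial derivative tends to zero.

\begin{prop}
Let $1<\alpha<2$, $\xi_1>0$, and $h\in\mathcal S_{-1/2}$. There is $\varkappa_0>0$ such that for every $n$ and every $0<\varkappa\le\min(\varkappa_0,1/n)$ one can find $Q\in\mathcal S_{1/2}$ satisfying
\begin{equation}\label{corr}
(\Da-\varkappa\mathcal M)Q=h\quad\text{for }\xi\ge\xi_1 .
\end{equation}
These functions $Q$ form a bounded subset of $\mathcal S_{1/2}$.
\end{prop}

{\it Proof}. We look for $Q=y^{1/2}\omega(z)$, $z=ty^{-1/\alpha}$. The region $\xi\ge\xi_1$ becomes an interval $-R\le z\le0$, and \eqref{corr} takes the form
$$
\partial_z^\alpha\omega+n\varkappa\,\Theta\omega-2\varkappa\,\Theta^2\omega=h(z,1),\qquad\Theta=\frac z\alpha\,\partial_z-\frac12 .
$$
Replace $z/\alpha$ in $\Theta$ by a real function $b\in C_0^\infty(\mathbb R)$ equal to $z/\alpha$ near $[-R,0]$. Substitute $\omega=e^{\lambda z}\varphi$, where $\lambda\ge1$ is to be chosen, and add an auxiliary term $-\nu\varphi''$, $\nu>0$. We arrive at an equation on the whole line,
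\begin{equation}\label{P}
P\varphi\equiv(\lambda+\partial_z)^\alpha\varphi-\big((\nu+2\varkappa b^2)\varphi'\big)'+b_1\varphi'+b_0\varphi=h_1 .
\end{equation}
Here $h_1\in C_0^\infty(\mathbb R)$ equals $e^{-\lambda z}h(z,1)$ on $[-R,0]$, and $(\lambda+\partial_z)^\alpha$ is the Fourier multiplier with the symbol $(\lambda+i\tau)^\alpha$. If $n\varkappa\le1$ and $\lambda\varkappa\le1$, then $\|b_1\|_{C^k}\le C_k$ and $\|b_0\|_{C^k}\le C_k\lambda$, with $C_k$ independent of $\lambda,\varkappa,n$.

We test \eqref{P} with a combination of $\varphi$ and its Hilbert transform, a device going back to Kaplan \cite{Ka}. Let $\mathcal R$ be the multiplier with the symbol $\exp(\frac{i\pi\alpha}4\operatorname{sign}\tau)$. It is an orthogonal operator on the real space $L_2(\mathbb R)$, whose norm we denote here by $\|\cdot\|$, and $(\varphi,\mathcal R\varphi)=c\|\varphi\|^2$ with $c=\cos\frac{\pi\alpha}4>0$. Put $|\varphi|_s=\|(\lambda+\partial_z)^s\varphi\|$. For $\tau>0$ the argument of $(\lambda+i\tau)^\alpha$ lies in $(0,\pi\alpha/2)$. Therefore
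$$
\big((\lambda+\partial_z)^\alpha\varphi,\mathcal R\varphi\big)\ge c|\varphi|_{\alpha/2}^2 .
$$
Multiplication by $b_1$ is bounded on $H^{1/2}$, so that
$$
|(b_1\varphi'+b_0\varphi,\mathcal R\varphi)|\le C|\varphi|_{1/2}^2\le C\lambda^{1-\alpha}|\varphi|_{\alpha/2}^2 .
$$
On the Fourier side, the kernel of $(b\mathcal R-\mathcal Rb)\partial_z$ vanishes unless $\tau\tau'\le0$, and in that case $|\tau'|\le|\tau-\tau'|$. The kernel is thus bounded by $C|\tau-\tau'||\hat b(\tau-\tau')|$, and the operator is bounded on $L_2$. Hence
$$
(b^2\varphi',\mathcal R\varphi')\ge c\|b\varphi'\|^2-C\|b\varphi'\|\|\varphi\|\ge\frac c2\|b\varphi'\|^2-C\lambda^{-\alpha}|\varphi|_{\alpha/2}^2 .
$$
Since $\alpha>1$, we can fix $\lambda$ so large that, for $\varkappa\le\varkappa_0=1/\lambda$,
\begin{equation}\label{coer}
(P\varphi,\mathcal R\varphi)\ge\frac c2\Big(|\varphi|_{\alpha/2}^2+2\varkappa\|b\varphi'\|^2+\nu\|\varphi'\|^2\Big),\quad\varphi\in H^1(\mathbb R).
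\end{equation}

The operator $\mathcal R$ is invertible on $H^1$, so the Lax-Milgram lemma gives a solution $\varphi\in H^1$ of \eqref{P}. It satisfies $\|\varphi\|\le C\|h_1\|$. By \eqref{P}, $\varphi\in H^s$ implies $\varphi\in H^{s+2-\alpha}$. Thus $\varphi$ belongs to all the Sobolev spaces. Differentiating \eqref{P} $k$ times, we obtain
$$
P\varphi^{(k)}=h_1^{(k)}+4k\varkappa\,b'b\,\varphi^{(k+1)}+\sum_{j\le k}c_{jk}\varphi^{(j)}
$$
with uniformly bounded coefficients $c_{jk}$. Apply \eqref{coer} to $\varphi^{(k)}$, and absorb the term containing $\varphi^{(k+1)}$ by $\varkappa\|b\varphi^{(k+1)}\|^2$. This gives
$$
\|\varphi\|_{H^{k+\alpha/2}}\le C_k\big(\|h_1\|_{H^k}+\|\varphi\|_{H^k}\big).
$$
By interpolation, $\|\varphi\|_{H^k}\le C_k\|h_1\|_{H^k}$ uniformly in $\nu,\varkappa,n$.

A weak limit as $\nu\to0$ solves \eqref{P} with $\nu=0$ and obeys the same bounds. Then $|\omega^{(k)}(z)|\le C_ke^{\lambda z}$ for all $k$. Therefore $Q$ extends smoothly by zero to $y=0$, $t<0$, and has the required properties. $\qquad\blacksquare$

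\medskip
Note that $\varkappa_0$ and all the constants in this proof can be chosen locally uniformly in $\alpha\in(1,2)$.

\medskip
{\bf 5.4. Large dimensions.} If $\varkappa=1/n$ and $n\to\infty$, the operator in \eqref{corr} tends to $\Da-\partial_y$. For $\alpha>1$ this limit has solutions with an isolated singularity. Let $\ell$ be a ray $\arg\zeta=\vartheta$, where $\frac\pi{2\alpha}<\vartheta<\frac\pi2$. On this ray $\operatorname{Re}\zeta>0$ and $\operatorname{Re}\zeta^\alpha<0$. Hence the function
$$
W(t,y)=\operatorname{Re}\Big\{e^{-i\pi\alpha/4}\int_\ell\big(e^{\zeta t+\zeta^\alpha y}-1\big)\zeta^{-1-\alpha/2}\,d\zeta\Big\}
$$
belongs to $\mathcal S_{1/2}$. Since $\Da e^{\zeta t}=\zeta^\alpha e^{\zeta t}$, Fubini's theorem gives $\Da W=W_y$.

We claim that $W_y>0$ on $\Lambda$. For $y=0$, turning the ray to the real axis, we get
$$
W_y(t,0)=\cos\frac{\pi\alpha}4\,\Gamma\Big(\frac\alpha2\Big)|t|^{-\alpha/2}>0 .
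$$
For $y>0$ we turn it to the imaginary axis:
$$
W_y(t,y)=\frac12\int_{\mathbb R}e^{i\tau t}e^{y(i\tau)^\alpha}|\tau|^{\alpha/2-1}\,d\tau .
$$
Now $(i\tau)^\alpha=c_\alpha\int_0^\infty(e^{-i\tau s}-1+i\tau s)s^{-1-\alpha}ds$ with $c_\alpha>0$. By the L\'evy-Khinchin theorem (\cite{Sa}, Theorem 8.1), the integrable function $e^{y(i\tau)^\alpha}$ is the Fourier transform of a probability density. The factor $|\tau|^{\alpha/2-1}$ is the Fourier transform of a positive multiple of $|t|^{-\alpha/2}$. Thus $W_y(\cdot,y)$ is a positive multiple of the convolution of the density with $|t|^{-\alpha/2}$, and the claim follows.

The function $v_*(\xi)=|x|W_y$ is therefore positive on $(0,\infty]$, with $v_*(0)=0$ and $v_*'(0)>0$. Choose $\xi_2$ so that $v_*'>0$ on $[0,\xi_2]$. Then choose $\xi_1\in(0,\xi_2)$ so that $v_*(\xi_1)<\min_{[\xi_2,\infty]}v_*$. With these choices, $v_*$ satisfies (A).

Apply Proposition 7 with $\varkappa=1/n$ and $h=2(yW_y)_y$, and put $V=W+Q/n$. We have
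$$
\Big(\Da-\frac1n\mathcal M\Big)W=-\frac hn .
$$
Consequently $E=v/n$ for $\xi\ge\xi_1$, which is (B). As $n\to\infty$, both $E$ and $v/n$ tend to $v_*$, uniformly on $[0,\infty]$ and in $C^1[0,\xi_2]$. Hence (A) and (C) hold for large $n$. Moreover $nE'/v'\to1$ uniformly on $[0,\xi_1]$, so that $a_+/a_-\to1$.

The function $W$ and its derivatives depend continuously on $\alpha$. Therefore the same $\xi_1,\xi_2$, and the same lower bound on $n$, serve for all orders in a neighborhood of a given one. We conclude that {\it for every compact set $J\subset(1,2)$, the hypotheses of Proposition 6 can be satisfied for all $\alpha\in J$ and all $n\ge n_0(J)$.}

\medskip
{\bf 5.5. Orders close to two.} Now let $n\ge2$ be arbitrary. This time we prescribe the flux. Fix a smooth nondecreasing function $\psi$ on $[0,\infty)$ which equals $\xi^3$ for $\xi\le1/2$ and is constant for $\xi\ge1$. The function $g_0=\psi(\xi)/|x|$ belongs to $\mathcal S_{-1/2}$ and vanishes at $y=0$. Put $V_0=I^\alpha g_0$; see \eqref{inv}. Its flux is $\psi$, and its strain is
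$$
v_0=I^\alpha\big(|x|^{-2}G(\xi)\big),\qquad G(\xi)=\xi^2\Big(\psi'+(n-1)\frac\psi\xi\Big)'.
$$
Indeed, with $r=|x|$ we have $\partial_r\big(\partial_r+\frac{n-1}r\big)\psi(\xi)=r^{-2}G(\xi)$. Note that $G=2(n+2)\xi^3$ for $\xi\le1/2$, and that $G$ is constant for $\xi\ge1$. In particular, $v_0(\xi)$ is a positive multiple of $\xi$ for $\xi\le1/2$.

Take $|x|=1$, $t=-\rho$, and write $p(\rho)=v_0(\rho^{-\alpha/2})$, $\rho\ge0$. Then
$$
-p'(\rho)=\frac1{\Gamma(\alpha-1)}\int_0^\infty s^{\alpha-2}G\big((\rho+s)^{-\alpha/2}\big)\,ds .
$$
The right-hand side, divided by $n-1$, is a continuous function of $(\alpha,\rho,\frac1{n-1})$ on the compact set $[\frac32,2]\times[0,4]\times[0,1]$. At $\alpha=2$ the right-hand side equals
$$
\int_0^{1/\rho}\frac{G(\xi)}{\xi^2}\,d\xi=\psi'(1/\rho)+(n-1)\rho\,\psi(1/\rho)\ge\frac{(n-1)\rho}{64},\quad0<\rho\le4 .
$$
Hence there is $\alpha_*\in(3/2,2)$, independent of $n\ge2$, such that for $\alpha_*<\alpha<2$,
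$$
-p'(\rho)\ge\frac{n-1}{64}\Big(\rho-\frac14\Big),\quad0\le\rho\le4 .
$$
It follows that $p'<0$ on $[1/2,4]$. Integrating over $(\rho,1)$, we also get $p(\rho)>p(1)$ for $0\le\rho\le1/2$. The values $\rho\ge4$ correspond to $\xi\le1/2$. Thus $v_0$ satisfies (A) with $\xi_1=1$ and $\xi_2=2^{\alpha/2}$.

The stress-strain law obtained in this way is degenerate, and it remains to perturb it. There is $V_1\in\mathcal S_{1/2}$ with $\Da V_1=\mathcal MV_0$. To find it, choose a constant $c$ such that $\mathcal MV_0-cW_y$ vanishes at $y=0$, and set $V_1=cW+I^\alpha(\mathcal MV_0-cW_y)$. For small $\varkappa>0$, let $Q$ be given by Proposition 7 with $h=\mathcal MV_1$ and $\xi_1=1$. The function $V=V_0+\varkappa V_1+\varkappa^2Q$ satisfies
$$
(\Da-\varkappa\mathcal M)V=g_0+\varkappa^2\big[(\Da-\varkappa\mathcal M)Q-\mathcal MV_1\big].
$$
In other words, $E-\varkappa v=\psi+\varkappa^2e_\varkappa$, where $e_\varkappa$ vanishes for $\xi\ge1$ and is bounded in $C^1[0,1]$ as $\varkappa\to0$. This gives (B). Since $v\to v_0$ uniformly on $[0,\infty]$ and in $C^1[0,\xi_2]$, condition (A) holds for small $\varkappa$. Finally, $\psi'\ge0$ implies that $E'\ge\varkappa v_0'-C\varkappa^2>0$ on $[0,1]$, which is (C).

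We conclude that {\it the hypotheses of Proposition 6 can be satisfied for all $n\ge2$ and all $\alpha\in(\alpha_*,2)$.}

\medskip
{\bf 5.6. Proof of Theorem 2.} Let $\alpha_1(n)$ be the infimum of those $a\in[1,2)$ for which the hypotheses of Proposition 6 can be satisfied for every $\alpha\in(a,2)$. By Sections 5.4 and 5.5, $\alpha_1(n)\le\alpha_*<2$ and $\alpha_1(n)\to1$. The assertion about $a_+/a_-$ was obtained in Section 5.4.

Let $u$ and $\Phi$ be given by Proposition 6. The function $u$ is continuous at the origin if we set $u(0,0)=0$. By \eqref{flux} and (A), $\nabla u$ is bounded, and
$$
\partial_i\partial_ju(t,0)=v'(0)|t|^{-\alpha/2}\delta_{ij},\qquad u(0,x)=v(\infty)|x|,
$$
where $v'(0)>0$ and $v(\infty)>0$.

Take $\chi\in C^\infty(\mathbb R)$ equal to 0 for $t\le-2T/3$ and to 1 for $t\ge-T/3$, and $\chi_1\in C_0^\infty(\Rn)$ equal to 1 near the origin. Put
$$
\tilde u=\chi(t)\chi_1(x)u,\qquad f=\Da\tilde u-\mathcal B\tilde u .
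$$
Both functions vanish for large $|x|$ and are smooth on $[-T,0]\times\Rn$ outside the point $(0,0)$. Near this point $\mathcal B\tilde u=\mathcal Bu=\Da u$, so that
$$
f(t,x)=\frac1{\Gamma(2-\alpha)}\int_{-\infty}^{-T/3}(t-s)^{1-\alpha}\,\partial_s^2\big[(\chi(s)-1)u(s,x)\big]\,ds .
$$
By \eqref{hom}, this integral can be differentiated in $t$ and $x$ any number of times. Thus $f$ is smooth on the whole of $[-T,0]\times\Rn$.

After a shift of time by $T$, the function $\tilde u$ solves \eqref{eq} with zero initial functions and satisfies \eqref{cone}. It is a regular solution on $[0,T']$ for every $T'<T$. By Section 2.2, a regular solution on $[0,T]$ would coincide with it for $t<T$, which contradicts \eqref{cone}. $\qquad\blacksquare$

\medskip
Theorem 2 also has a consequence for linear equations. The derivative $w=u_t$ of the singular solution has zero initial functions and satisfies
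$$
\D w-\dv(A\nabla w)=f_t,\qquad A=\Phi''(\nabla u).
$$
The matrix $A$ is real, symmetric, bounded, uniformly elliptic, and smooth outside one point. Near that point $w$ is self-similar and not identically zero, so that $\sup_x|w(t,x)|\ge c(T-t)^{\alpha/2-1}$ for $t$ close to $T$. On the other hand, $\nabla w\in L_2(\Pi_T)$ by \eqref{hom}, since $n\alpha>2$. Thus for every $\alpha\in(1,2)$ the De Giorgi-Nash theorem fails in large dimensions, even if the ellipticity ratio is arbitrarily close to 1.

The two theorems together show that $1<\alpha_0(n)\le\alpha_1(n)<2$ for $n\ge2$, and that both numbers tend to 1. We have not optimized them, and we do not know whether a single critical order separates the two regimes. Our singular solutions are driven by a smooth force. Whether such singularities can arise with $f=0$ is also left open.

\end{document}
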